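# MONOPOLES AND THE VACUA OF COSET MODELS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** A monopole background leaves the energy-momentum tensor of a coset model $G/H$ unchanged, and so creates a state of zero conformal dimension. We solve the converse problem. Consider any fermionic coset, with the gauge algebra completed by all currents that commute with the coset energy-momentum tensor. Then the primary states of zero dimension are exactly the monopoles, one for each topological sector. For simple $G$ and any proper subgroup $H$, monopoles are the only such states at every level $k\ge3$. We list all the exceptions (the maverick cosets) at level two and, up to conformal embeddings, at level one.

## Section I: Introduction

The coset construction [1] can be realized by gauging a subgroup $H$ of the symmetry $G$ of free fermions or of a WZW model [2]. If the gauge group is not simply connected, the gauge field has monopole sectors. Moreno [3] studied them for $U(NK)/SU(N)_K$. He found that the changes in the energy-momentum tensors of the fermions, bosons and ghosts cancel, so that the central charge is the same in every sector. This invariance is now understood for general cosets. A monopole acts by spectral flow, which preserves the coset Virasoro algebra [4,5], and the states it creates account for the usual field identifications [6].

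The converse question is whether every state of zero coset dimension comes from a monopole. Dunbar and Joshi [7] found cosets at level two where this fails, and called them mavericks. On the evidence of examples, they proposed an ADE list and the absence of mavericks at higher levels. Two more level-two cases were found in [5,8], and level-one cases in [8,9]. These cosets have a categorical description [9,10], but their classification has remained open. Recently Moore, Rabinovici and Singh [11] identified the vacuum degeneracy of a gauged WZW model with the order of the common center of $G$ and $H$, under regularity hypotheses on the branching spaces.

In this work we determine the states of zero dimension without such hypotheses. We treat all fermionic cosets, with arbitrary gauge group and representation, and all cosets with simple numerator. We prove that there are no mavericks at levels $k\ge3$. At level two they are exactly

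$$
\begin{array}{ll}
su(N): & so(N),\quad N\ge3,\\
so(N): & so(N_1)+\dots+so(N_r),\quad r\ge2,\ \ \sum N_i=N,\ \ \gcd(N_1,\dots,N_r)\ge3,\\
E_6: & C_4,\\
E_7: & A_7,\quad so(8)\subset A_7,\quad D_6+A_1,\quad D_4+3A_1,\quad 7A_1,\\
E_8: & D_8,\quad E_7+A_1,\quad D_6+2A_1,\quad 2D_4,\quad D_4+4A_1,\quad 8A_1 .
\end{array}\tag{1.1}
$$

The lists in [5,7,8,9] contain the first series, the second series with two equal blocks, and five of the twelve exceptional cases.

Section II introduces states that generalize monopoles by allowing fractional flux. In Section III we show that they exhaust the candidates, and derive a norm formula that forces the flux to be integral in most cases. Section IV treats levels two and one.

## Section II

Let $\mathfrak h\subset\mathfrak g$ be the complexified Lie algebras of compact connected groups $H\subset G$. Let $\mathfrak t$ be a Cartan subalgebra of $\mathfrak h$, and put $\mathfrak m=\mathfrak h^\perp$. We absorb the levels into the invariant form, so that

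$$[X_m,Y_n]=[X,Y]_{m+n}+m\,(X,Y)\,\delta_{m+n,0}.\tag{2.1}$$

The long roots of a simple ideal of level $k$ then have squared length $2/k$. The form identifies weights with Cartan elements, and tensors in $\mathfrak g\otimes\mathfrak g$ with operators on $\mathfrak g$. We write $J^a$ for an orthonormal basis of hermitian generators. All modules are unitary highest weight modules, for which we refer to [12].

Let $K_{\mathfrak g}$ be the operator equal to $k/(k+h^\vee)$ on each simple ideal of $\mathfrak g$ and to $1$ on the center. Define $K_{\mathfrak h}$ likewise with the induced levels, and extend it by zero on $\mathfrak m$. The coset energy-momentum tensor is

$$T=T^{\mathfrak g}-T^{\mathfrak h}=\tfrac12\,Q^{ab}:\!J^aJ^b\!:,\qquad Q=K_{\mathfrak g}-K_{\mathfrak h}.\tag{2.2}$$

Its modes $L_n$ commute with $\hat{\mathfrak h}$. Unitarity gives $L_0\ge0$, and a state killed by $L_0$ is killed by all $L_n$ with $n\ge-1$. We call *vacuum* a highest weight vector of $\hat{\mathfrak h}$, in an irreducible $\hat{\mathfrak g}$-module, that is killed by $L_0$.

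Different subalgebras can define the same $T$, as observed in [8], and we first remove this ambiguity. Put $\Omega=\sum_c{\rm ad}J^c\otimes{\rm ad}J^c$. From (2.1) and (2.2), $L_0$ acts on the currents $X_{-1}|0\rangle$ as the nonnegative operator

$$\mathcal N=(1-\tfrac12\Omega)\,Q .\tag{2.3}$$

Its kernel $\bar{\mathfrak h}$ consists of the currents that commute with $T(z)$, so it is a subalgebra containing $\mathfrak h$. We call it the *saturation* of $\mathfrak h$, and say that $\mathfrak h$ is *saturated* if $\bar{\mathfrak h}=\mathfrak h$.

The state created by $T^{\bar{\mathfrak h}}-T^{\mathfrak h}$ is built from currents of $\bar{\mathfrak h}$, so $L_0$ kills it. But $L_0=L_0^{\mathfrak g/\bar{\mathfrak h}}+L_0^{\bar{\mathfrak h}/\mathfrak h}$ acts on it as $0+2$. Hence $T^{\bar{\mathfrak h}}=T^{\mathfrak h}$, and $\bar{\mathfrak h}$ is saturated.

The null vectors at grade two of an affine vacuum module are the tensors in the representations $V(2\theta)$ of the level-one simple ideals, where $\theta$ is the highest root. So $K_{\bar{\mathfrak h}}-K_{\mathfrak h}$ is block diagonal and is supported on those ideals of $\bar{\mathfrak h}$. Since $\mathfrak h$ is the range of $K_{\mathfrak h}$, we obtain:

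**(S)** *The algebra $\mathfrak h$ is the direct sum of its intersections with the center and the simple ideals of $\bar{\mathfrak h}$. It contains all of these, except possibly some simple ideals of level one, in which it is conformally embedded.*

In particular, every $\mathfrak h$ is saturated if $\mathfrak g$ is simple and $k\ge2$.

Now let $y\in\mathfrak t$ be an integral weight of $\mathfrak g$. For $[y,X]=\mu X$ define the shifted modes

$$\tilde X_{n+\mu}=X_n-\delta_{n,0}\,(X,y).\tag{2.4}$$

They satisfy (2.1) with real indices. There is exactly one irreducible module, and one state $v_y$ in it up to scale, such that

$$\tilde X_r\,v_y=0\qquad\text{for all }X\text{ and all }r\ge0 .\tag{2.5}$$

To see this, choose an alcove of $\mathfrak g$ whose closure contains $y$. It defines a system of positive affine roots for which $y$ is dominant, and $v_y$ is the corresponding highest weight vector. Thus $v_y$ is the extremal vector of weight $y$. It is a highest weight vector of $\hat{\mathfrak h}$ precisely when $y$ lies in the closed fundamental alcove of $\mathfrak h$. This can always be arranged with the affine Weyl group of $\mathfrak h$.

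Let $\sigma=\exp(2\pi i\,{\rm ad}\,y)$. For $0\le t<1$ let $\mathfrak g_t$ be the subspace on which ${\rm ad}\,y\equiv-t \pmod 1$. The energy of $v_y$ is the usual twisted Sugawara energy [13],

$$L_0^{\mathfrak g}\,v_y=\Big[\tfrac12(y,y)+\tfrac14\sum_t t(1-t)\,{\rm tr}\,K_{\mathfrak g}|_{\mathfrak g_t}\Big]v_y .\tag{2.6}$$

For $y$ in the fundamental alcove, this is $\frac12(y,K_{\mathfrak g}(y+2\rho))$ rewritten with $\sum_{\alpha>0}(\alpha,y)^2=(h^\vee/k)(y,y)$ on each simple ideal. It extends to all $y$ because both $L_0^{\mathfrak g}-\frac12(y,y)$ and the sum over $t$ are invariant under the affine Weyl group. The same formula holds for $\mathfrak h$. Subtracting, and writing $Q_t=Q|_{\mathfrak g_t}$, we get

$$L_0v_y=\Delta(y)\,v_y,\qquad \Delta(y)=\tfrac14\sum_t t(1-t)\,{\rm tr}\,Q_t .\tag{2.7}$$

If $\sigma=1$, then (2.4) is the gauge transformation $z^y$, and $v_y$ is the state created by a *monopole* of flux $y$. In that case $\Delta=0$, in agreement with the invariance of $T$ found in [3,4,5]. A coset is *maverick* if it has a vacuum that is not a monopole.

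## Section III

We first show that, for saturated $\mathfrak h$, every vacuum is one of the states $v_y$. We need a Ward identity. For any current,

$$[L_0-zL_{-1},X(z)]=(\mathcal NX)(z).\tag{3.1}$$

The left side has zero matrix elements between states killed by $L_0$. The range of $\mathcal N$ is $\mathfrak m$, because $\mathfrak h$ is saturated. Therefore

$$\langle u|X_n|v\rangle=0\qquad\text{if } X\in\mathfrak m,\ \ L_0u=L_0v=0 .\tag{3.2}$$

Let $v$ be a vacuum of $\mathfrak t$-weight $y$ in a module $M$. The next step adapts the Casimir inequality for the weights of an integrable module [12]. With $\rho$ the Weyl vector of $\mathfrak h$, put

$$x=K_{\mathfrak h}(y+\rho),\qquad D=L_0^{\mathfrak g}-x_0=L_0+(L_0^{\mathfrak h}-x_0).\tag{3.3}$$

The point $x$ is interior to the fundamental alcove of $\mathfrak h$. So on the $\hat{\mathfrak h}$-module of highest weight $\lambda$, the operator $L_0^{\mathfrak h}-x_0$ attains its minimum only on the highest weight vector. That minimum is

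$$\tfrac12\big(\lambda-y,K_{\mathfrak h}(\lambda-y)\big)-\tfrac12(y,K_{\mathfrak h}y).\tag{3.4}$$

Since $L_0\ge0$, the lowest eigenspace of $D$ on $M$ consists exactly of the vacua of weight $y$.

Take $X$ in $\mathfrak h$ or in $\mathfrak m$, of $\mathfrak t$-weight $\beta$. The mode $X_n$ lowers $D$ by $n+(\beta,x)$. If this number is positive, $X_nv=0$. If it is zero, $X_nv$ is a vacuum or vanishes, and there are two cases.

- For $X\in\mathfrak m$, equation (3.2) gives $X_nv=0$.
- For $X\in\mathfrak h$, the position of $x$ forces $n=0$ and $X\in\mathfrak t$, so $X_0v=(X,y)v$.

Hence $\tilde Z_0v=0$ for every $Z$ of weight zero, and at least one of each adjoint pair $\tilde X_r$, $\tilde X^\dagger_{-r}$ kills $v$. Their commutator gives

$$\|\tilde X^\dagger_{-r}v\|^2-\|\tilde X_rv\|^2=r\,(X^\dagger,X)\,\|v\|^2 .\tag{3.5}$$

For $r\ge0$ this forces $\tilde X_rv=0$, which is (2.5). In particular $v$ has weight $y$ for a Cartan subalgebra of $\mathfrak g$ containing $\mathfrak t$, so $y$ is integral. We have proved:

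**(I)** *If $\mathfrak h$ is saturated, the vacua are exactly the states $v_y$ with $\Delta(y)=0$, where $y$ is an integral weight of $\mathfrak g$ in the closed fundamental alcove of $\mathfrak h$. Each has multiplicity one.*

This settles the fermionic cosets. Let $F$ be the Neveu–Schwarz Fock space of Majorana fermions in a real representation $V$, with $H\subset SO(V)$. Let $\bar H$ be the connected group of the saturation of $\mathfrak h$ in $so(V)$.

The weights of $F$ are the integer vectors in the usual orthonormal basis $e_i$. Each of them is the weight of a Fermi sea $e^{iy\cdot\phi}$, which is $v_y$. Integer vectors have integer products with all the roots of $so(V)$, so $\sigma=1$. Those lying in the Cartan subalgebra of $\bar{\mathfrak h}$ are the cocharacters of $\bar H$. The closed alcove contains exactly one cocharacter $y_\gamma$ from each class $\gamma\in\Pi_1(\bar H)$. Denoting by $M_{\bar{\mathfrak h}}(y)$ the module of highest weight $y$, we find:

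**(II)** *For every compact connected $H\subset SO(V)$,*

$$\ker L_0\big|_F=\bigoplus_{\gamma\in\Pi_1(\bar H)}M_{\bar{\mathfrak h}}(y_\gamma).\tag{3.6}$$

In the model of [3] the algebra $su(N)$ is already saturated. The currents in $\mathfrak m$ are singlets, adjoints, antisymmetric tensors and, for $K\ge2$, symmetric tensors. Their $su(N)_K$ dimensions are

$$0,\qquad \frac N{N+K},\qquad \frac{(N+1)(N-2)}{N(N+K)},\qquad\frac{(N-1)(N+2)}{N(N+K)},$$

all less than one. Apply (I) to $\mathfrak g=u(NK)$ at level one, which includes the sectors twisted by $Z_N$. Integrality of $y$ again means $\sigma=1$. The $N$ monopole sectors of [3] therefore supply one vacuum each, and there are no others.

We return to general $\mathfrak g$ and ask when $\Delta(y)$ can vanish with $\sigma\ne1$. The condition is $L_{-1}v_y=0$, so we study the norm of this state. For the rest of the section all modes are shifted and we drop the tildes. For $0<s<1$, $A\in\mathfrak g_s$ and $B\in\mathfrak g_{1-s}$, define

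$$A\circ B=\big(A_{-s}B_{s-1}-(1-s)[A,B]_{-1}\big)v_y .\tag{3.7}$$

By (2.1) and (2.5), $A\circ B=B\circ A$, and $Z_1(A\circ B)=0$ for $Z\in\mathfrak g_0$. Thus $A\circ B$ is orthogonal to all the states $Z_{-1}v_y$.

The operator $Q$ commutes with ${\rm ad}\,y$, so $Q_t\in\mathfrak g_t\otimes\mathfrak g_{1-t}$. Rewriting $L_{-1}$ in shifted modes and reordering them adds only terms linear in the currents. Hence, for some $Z\in\mathfrak g_0$,

$$L_{-1}v_y=\tfrac12\,\xi+Z_{-1}v_y,\qquad \xi=\sum_{0<t<1}Q_t^{ab}\,J^a\circ J^b .\tag{3.8}$$

The two terms are orthogonal, so $\Delta=0$ implies $\xi=0$.

Normalize $\|v_y\|=1$ and put $\Gamma(s,t)=\min(s,t)-st$. For $A'\in\mathfrak g_t$ and $B'\in\mathfrak g_{1-t}$ we claim that

$$\langle A'\circ B',A\circ B\rangle=\Gamma(s,t)\,\langle A'\otimes B',(1-\Omega)A\otimes B\rangle+\Gamma(1-s,t)\,\langle A'\otimes B',(1-\Omega)B\otimes A\rangle .\tag{3.9}$$

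Both sides are hermitian and are symmetric in each pair, so we may assume $s\le t\le\frac12$. Put $X=A'^\dagger$, $Y=B'^\dagger$ and

$$a=([X,A],[Y,B]),\qquad b=([X,B],[Y,A]).$$

These are the two matrix elements of $\Omega$ in (3.9). Commuting the annihilators to the right, and using the Jacobi identity in the second line, we find

$$
\begin{aligned}
\langle Y_{1-t}X_tA_{-s}B_{s-1}\rangle&=t(1-t)\big[(X,A)(Y,B)+(X,B)(Y,A)\big]-(1-t)a+(1-s-t)b,\\
\langle Y_{1-t}X_t\,[A,B]_{-1}\rangle&=(1-t)(b-a).
\end{aligned}\tag{3.10}
$$

The left side of (3.9) is the first line minus $(1-s)$ times the second. The coefficients of $a$ and $b$ become $-s(1-t)=-\Gamma(s,t)$ and $-st=-\Gamma(1-s,t)$. Moreover $(X,A)$ vanishes unless $s=t$, and $(X,B)$ vanishes unless $1-s=t$. This proves (3.9).

Now $\Gamma(s,t)=\int_0^1(\mathbf 1_{u<s}-s)(\mathbf 1_{u<t}-t)\,du$, and exchanging the two factors of $Q_t$ gives $Q_{1-t}$. Therefore

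$$\|\xi\|^2=2\int_0^1du\,\big\langle R_u,(1-\Omega)R_u\big\rangle,\qquad R_u=\sum_{0<t<1}(\mathbf 1_{u<t}-t)\,Q_t .\tag{3.11}$$

The operator $\Omega$ vanishes on the product of two different ideals and on the center. On the tensor square of a simple ideal, its largest eigenvalue is $(\theta,\theta)=2/k$, attained only on $V(2\theta)$. So $1-\Omega$ is positive definite for $k\ge3$, and is nonnegative with kernel $V(2\theta)$ for $k=2$. On a simply laced ideal of level one, integrality of $y$ gives $\sigma=1$, and that ideal does not enter (3.11).

Suppose that every simple ideal of $\mathfrak g$ either has level at least three or is simply laced of level one. Then $\xi=0$ forces $R_u=0$ for almost all $u$. The jump of $R_u$ at $u=t$ is $-Q_t$, so $Q_t=0$ for all $t\neq0$. Thus $K_{\mathfrak h}=K_{\mathfrak g}$ on these $\mathfrak g_t$, and they lie in $\mathfrak h$. The subalgebra they generate is stable under $\mathfrak g_0$, so it is an ideal of $\mathfrak g$. Together with (I) this gives:

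**(III)** *Let every simple ideal of $\mathfrak g$ have level at least three, or be simply laced of level one. If $\mathfrak h$ is saturated and contains no simple ideal of $\mathfrak g$, every vacuum is a monopole. In particular, if $\mathfrak g$ is simple and $k\ge3$, no proper subalgebra gives a maverick coset.*

For $G$ and $H$ simply connected, the monopoles in the closed alcove correspond to the elements $e^{2\pi iy}$ of $H\cap Z(G)$. So, in the range of (III), the vacuum degeneracy of the diagonal theory is $|H\cap Z(G)|$, without the regularity hypotheses of [11].

## Section IV

From now on $\mathfrak g$ is simple and $\mathfrak h\ne\mathfrak g$. Then $Q$ is positive on $\mathfrak m$. It is negative on $\mathfrak h$, because on a simple ideal of $\mathfrak h$ the Killing form of $\mathfrak g$ strictly exceeds the ideal's own Killing form.

In all the remaining cases $\sigma$ will have order two or three. Put $\mathfrak l=\mathfrak g_0$ and $\mathfrak p=\mathfrak l^\perp$. The factor $t(1-t)$ is then constant on $\mathfrak p$, and $\Delta=0$ becomes

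$$w(\mathfrak h)=w(\mathfrak g),\qquad w(\mathfrak h)=\sum_i\frac{I_i\,\dim(\mathfrak h_i\cap\mathfrak p)}{kI_i+h_i^\vee}.\tag{4.1}$$

The sum runs over the simple ideals of $\mathfrak h$, and $I_i$ are their Dynkin indices in $\mathfrak g$. We write indices other than one as superscripts. By unitarity, $w(\mathfrak h)\le w(\mathfrak h')\le w(\mathfrak g)$ for every intermediate $\mathfrak h'$. So a solution of (4.1) is also a solution for each larger subalgebra.

### a) The Case $k=2$

By (3.11), $\Delta=0$ implies $Q_t\in V(2\theta)$ for every $t\ne0$. Tensors in $V(2\theta)$ are symmetric, while $Q_t\in\mathfrak g_t\otimes\mathfrak g_{1-t}$ is invertible on $\mathfrak g_t$. So only $t=\frac12$ occurs. Hence $\sigma$ is an involution and

$$Q_{\mathfrak p}\equiv Q_{1/2}\in V(2\theta).\tag{4.1 a}$$

Conversely, any involution of $\mathfrak g$ induced by an element of $H$ comes from a $y$ that is integral at level two. The mavericks are therefore the subalgebras that solve (4.1) for such an involution.

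Let $\mathcal N_1$ be the operator (2.3) for the same pair at level one. At that level $\Omega=2$ on $V(2\theta)$, so ${\rm tr}(Q_{\mathfrak p}\mathcal N_1)=0$. Now $\mathcal N_1$ is nonnegative and vanishes on $\mathfrak h$, and $Q_{\mathfrak p}$ is a positive constant on $\mathfrak p\cap\mathfrak m$. Thus $\mathcal N_1$ vanishes on $\mathfrak p$, which generates $\mathfrak g$. It follows that *$\mathfrak h\subset\mathfrak g$ is a conformal embedding at level one*, as had been observed in the known examples [7,8].

We first take $\mathfrak h$ maximal and go through the types of $\sigma$. The terms of $\Omega$ with $J^c\in\mathfrak p$ map $\mathfrak p\otimes\mathfrak p$ into $\mathfrak l\otimes\mathfrak l$. So (4.1 a) gives $\Omega_{\mathfrak l}Q_{\mathfrak p}=Q_{\mathfrak p}$, where $\Omega_{\mathfrak l}$ contains only the terms with $J^c\in\mathfrak l$. On a product of two irreducible components of $\mathfrak p$, the largest eigenvalue of $\Omega_{\mathfrak l}$ is the product of their highest weights. This equals one only if both are the same long root. That excludes $\mathfrak g=sp(n)$ with $\mathfrak l=sp(a)+sp(n-a)$, where $\mathfrak p$ has only short roots.

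*Hermitian involutions.* Suppose that $\mathfrak l$ has a center, acting on $\mathfrak p=\mathfrak p_+\oplus\mathfrak p_-$ as a complex structure $j$. By the preceding paragraph, $Q_{\mathfrak p}$ has no component in $\mathfrak p_+\otimes\mathfrak p_-$, so it anticommutes with $j$. Hence $j$ exchanges $\mathfrak p\cap\mathfrak h$ and $\mathfrak p\cap\mathfrak m$. The center of $\mathfrak l$ is then not in $\mathfrak h$, so $\mathfrak h$ does not have full rank.

Next we use the standard argument for real forms of a Hermitian symmetric space. The form $([X,Y],[Z,W])$ on $\mathfrak p$ vanishes when exactly one argument is in $\mathfrak m$ and the others are in $\mathfrak h$. Since $[jX,jY]=[X,Y]$, it also vanishes when exactly three are in $\mathfrak m$. The reflection of $\mathfrak p$ in $\mathfrak p\cap\mathfrak h$ therefore extends to an involution of $\mathfrak g=[\mathfrak p,\mathfrak p]\oplus\mathfrak p$. This involution fixes $\mathfrak h$, because $\mathfrak h\cap\mathfrak l$ commutes with the reflection. So a maximal $\mathfrak h$ is a symmetric subalgebra of lower rank. There are three cases.

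- For $sp(n)$ there is no such subalgebra.
- For $so(2n)$ with $n\ge5$ and $\mathfrak l=u(n)$, the candidates are sums of two odd orthogonal algebras. Their groups contain no element of square $-1$, so there is no solution.
- For $su(N)$ every inner involution is Hermitian. The candidate $sp(N/2)$ is not conformal, which leaves $so(N)$. For $N\ge3$, an element of $SO(N)$ with eigenvalues $-1,+1$ of multiplicities $a,b>0$ gives $w=2ab/(N+2)$ for both algebras. So this is a solution.

*Orthogonal algebras.* Since $so(5)=sp(2)$ and $so(6)=su(4)$, it remains to consider $so(N)$ with $N\ge7$ and $\mathfrak l=so(a)+so(b)$. Here $e^{2\pi iy}$ has $a$ eigenvalues $-1$ and $b$ eigenvalues $+1$. For $N=8$, triality reduces $\mathfrak l=u(4)$ to this case. We have $w(\mathfrak g)=ab/N$.

Suppose that $H$ acts irreducibly on $\mathbb R^N$. Simons' theorem [14] states that, unless $H$ is transitive on the unit sphere, every algebraic curvature tensor with values in $\mathfrak h$ is $H$-invariant. The space $V(2\theta)$ consists of Weyl tensors. The projector on $\mathfrak p$ is also a curvature tensor, namely that of $so(N)$ minus those of $so(a)$ and $so(b)$. By (4.1 a), $K_{\mathfrak h}|_{\mathfrak p}$ is therefore a curvature tensor with values in $\mathfrak h$.

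This tensor is not invariant. Otherwise its range $\mathfrak h\cap\mathfrak p$, which is nonzero by (4.1), would be an abelian ideal of $\mathfrak h$, whereas $\sigma$ fixes the center of $\mathfrak h$. So $H$ is transitive on the sphere. The maximal subalgebras with this property are $u(N/2)$, $sp(N/4)+sp(1)$, $spin(9)$, $spin(7)$ and $G_2$ [15]. The last two are not conformal, and the others fail (4.1):

- For $u(N/2)$, $w=ab/(N+4)$.
- For $sp(n)+sp(1)$ with $N=4n$, $w=ab/(N+12)$ if $\sigma$ fixes $sp(1)$. Otherwise $a=b=2n$ and $w=\frac{n(n+1)}{n+3}+\frac n{n+1}<n=w(\mathfrak g)$.
- For $spin(9)\subset so(16)$, $w$ is $2/11$ times $8$, $14$, $18$ or $20$, which is never a multiple of $1/16$.

Hence $H$ is reducible. For any block subalgebra $\sum so(N_i)$, with $a_i$ eigenvalues $-1$ in the $i$-th block,

$$w(\mathfrak g)-w(\mathfrak h)=\sum_i\frac{a_i^2}{N_i}-\frac{a^2}{N}.\tag{4.2 a}$$

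This vanishes exactly when all the ratios $a_i/N_i$ are equal. The $a_i$ are even and $0<a<N$, so a solution exists exactly when $\gcd(N_i)\ge3$.

*Exceptional algebras.* The maximal subalgebras that are conformal at level one are [16]

| $\mathfrak g$ | $\mathfrak h$ |
|---|---|
| $G_2$ | $A_1+A_1^3,\ \ A_1^{28}$ |
| $F_4$ | $C_3+A_1,\ \ A_2+A_2^2,\ \ G_2+A_1^8$ |
| $E_6$ | $C_4,\ \ A_5+A_1,\ \ 3A_2,\ \ D_5+u(1),\ \ G_2+A_2^2,\ \ G_2^3,\ \ A_2^9$ |
| $E_7$ | $A_7,\ \ D_6+A_1,\ \ A_5+A_2,\ \ E_6+u(1),\ \ F_4+A_1^3,\ \ G_2+C_3,\ \ G_2^2+A_1^7,\ \ A_2^{21}$ |
| $E_8$ | $D_8,\ \ E_7+A_1,\ \ A_8,\ \ E_6+A_2,\ \ 2A_4,\ \ G_2+F_4,\ \ A_2^6+A_1^{16},\ \ B_2^{12}$ |

The nonzero values of $w$ for inner involutions of the simple factors are

$$
\begin{array}{lll}
A_1^I:\ \frac I{I+1} & A_2^I:\ \frac{4I}{2I+3} & G_2^I:\ \frac{4I}{I+2}\\[3pt]
A_4:\ \frac87,\frac{12}7 & A_5:\ \frac54,2,\frac94 & A_7:\ \frac75,\frac{12}5,3,\frac{16}5\\[3pt]
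A_8:\ \frac{16}{11},\frac{28}{11},\frac{36}{11},\frac{40}{11} & B_2^{12}:\ \frac{16}9,\frac83 & C_3:\ \frac43,2\\[3pt]
C_4:\ \frac{12}7,\frac{16}7,\frac{20}7 & D_5:\ \frac85,2,\frac{12}5 & D_6:\ \frac53,\frac52,\frac83,3\\[3pt]
D_8:\ \frac74,3,\frac72,\frac{15}4,4 & F_4:\ \frac{16}{11},\frac{28}{11} & E_6:\ \frac{16}7,\frac{20}7\\[3pt]
E_7:\ \frac{27}{10},\frac{16}5,\frac72 & E_8:\ \frac72,4 &
\end{array}\tag{4.3 a}
$$

Adding these values, with zero allowed on each factor, (4.1) leaves only the following. We indicate the subalgebra of $\mathfrak h$ fixed by $\sigma$ where we shall need it.

- $E_6\supset C_4$, with $w=\frac{16}7$ or $\frac{20}7$.
- $E_7\supset A_7$, with $w=\frac{16}5$.
- $E_7\supset D_6+A_1$, with $w=3+\frac12$ and $so(6)+so(6)$ fixed in $D_6$.
- $E_8\supset D_8$, with $w=\frac72$ and $u(8)$ fixed, or with $w=4$ and $so(8)+so(8)$ fixed.
- $E_8\supset E_7+A_1$, with $w=\frac72+\frac12$.

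The remaining numerical match, $\frac72+0$ for $E_7+A_1$, is not an involution of $E_8$. The corresponding element of $E_7$ squares to $-1$ on the $\mathbf{56}$.

*Smaller subalgebras.* Join $\mathfrak h$ to $\mathfrak g$ by a chain in which each algebra is maximal in the next. Every step must preserve $w$. In each solution above, the subalgebra is semisimple and $\sigma$ moves all its simple ideals.

A maximal subalgebra of a semisimple algebra is either diagonal in two isomorphic ideals, or replaces one ideal by a maximal subalgebra of it. The first option lowers $w$, because $I/(2I+h^\vee)$ is strictly subadditive in $I$. In the second, (III) requires that ideal to have index one, and the step is one of those just found. We can therefore iterate.

The algebras $A_1$, $C_4$, and $D_8$ with $u(8)$ fixed admit no further step. The algebra $A_7$ descends only to $so(8)$, and $E_7$ with $w=\frac72$ only to $D_6+A_1$. Orthogonal algebras split into blocks subject to (4.2 a). For $D_6$ and $D_8$ with $a=b$, the block sizes must be multiples of four. The outcome is the list (1.1).

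It remains to exhibit $\sigma$ in the exceptional entries.

- For $E_6=C_4+\mathbf{42}$, the element ${\rm diag}(1^4,-1^4)$ gives $\dim\mathfrak p=16+16$, and both sides of (4.1) equal $\frac{16}7$.
- For $E_7=A_7+\mathbf{70}$, the element ${\rm diag}(1^4,-1^4)\in SO(8)$ gives $\dim\mathfrak p=32+32$, and $w=\frac{16}5$ for $E_7$, $A_7$ and $so(8)$.
- All the other entries have full rank, and their Weyl groups contain $-1$. A representative of $-1$ in $H$ is a Chevalley involution of both $\mathfrak g$ and $\mathfrak h$. Both sides of (4.1) then equal half the rank.

As an example, the $\mathbf{912}$ of $E_7$ has dimension $\frac{21}{16}$ at level two. Under $7A_1$ it contains a product of seven doublets, each of dimension $\frac3{16}$. We have proved:

**(IV)** *For $\mathfrak g$ simple at level two, a proper subalgebra gives a maverick coset if and only if it appears in (1.1).*

### b) The Case $k=1$

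If $\mathfrak h$ is not saturated, it has the same $\ker L_0$ as $\bar{\mathfrak h}$. Its vacua follow from those of $\bar{\mathfrak h}$ through the finite branching rules of the conformal embeddings in (S). This is the mechanism of [8]. We therefore assume that $\mathfrak h$ is saturated. By (III), $\mathfrak g$ must be non-simply laced for a maverick to exist.

*The algebra $so(2n+1)$, $n\ge2$.* Only the spinor module has $\sigma\ne1$. There $e^{2\pi iy}\in H$ fixes a unit vector $e$ and equals $-1$ on $e^\perp$. Since $\mathfrak l$ kills $e$, the expectation value of $L_0$ in the fermion state $\psi_{-1/2}(e)|0\rangle$ is $\frac12{\rm tr}\,Q_{\mathfrak p}=8\Delta$. So $\Delta=0$ exactly when $e$ lies in the space $V_0$ of fermions that commute with $T$.

Suppose that it does. Bilinears of these fermions commute with $T$, so $so(V_0)\subset\mathfrak h$. The dimension of $V_0$ is odd, because $e^{2\pi iy}$ restricts to an element of $SO(V_0)$. It is not one, since then $\mathfrak h\subset\mathfrak l$ and $\Delta>0$. Thus $\mathfrak h$ contains the rotations of a three-dimensional subspace through $e$. Conversely, the fermions of such a subspace have $so(3)$ dimension $\frac12$, so they lie in $V_0$.

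*The algebra $sp(n)$, $n\ge3$.* The modules with $\sigma\ne1$ have fundamental highest weights $\Lambda_j$ with $0<j<n$. We use the conformal embedding $sp(n)_1+su(2)_n\subset so(4n)_1$. The module $\Lambda_j$ occurs in the Fock space paired with spin $j/2$. Its highest weight vector is the product of the $j$ modes $\psi_{-1/2}$ with spin up and the highest $sp(n)$ weights.

Let $\mathfrak f$ be the simple ideal containing $su(2)$ in the saturation of $\mathfrak h+su(2)$ in $so(4n)$. If $\mathfrak f=su(2)$, then by (II) only the spins $0$ and $n/2$ occur as highest weights in $\ker L_0$. So a maverick requires $\mathfrak f\ne su(2)$, and then $\mathfrak f$ has level one by (S).

The algebra $\mathfrak f$ acts on $\mathbb R^{4n}$ with index one and without invariant vectors, and $4n\ge12$. So it is $so(4n)$, $su(2n)$ or $sp(n)$ in the defining representation [17]. The centralizer of $su(2)$ in $\mathfrak f$ is respectively $sp(n)$, $su(n)$ or $so(n)$. It commutes with $T$, so it lies in $\mathfrak h$. In all three cases $\mathfrak h\supset so(n)$.

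Conversely, $\Lambda_2$ contains the symmetric traceless tensor of $so(n)$, and both have dimension $n/(n+2)$. This state is killed by $L_0$ for $so(n)$, and hence for every larger subalgebra.

*The algebras $G_2$ and $F_4$.* Each has one module with $\sigma\ne1$. For $G_2$, $\sigma$ has order three and $w=\frac65$. For $F_4$, it has order two and $w=\frac85$. We use the lists of maximal subalgebras in [17]. Recall that $\sigma$ fixes simply laced ideals of index one. Note also that the ideals of $\mathfrak h$ moved by $\sigma$ are generated by $\mathfrak h\cap\mathfrak p$. They therefore lie in the moved ideals of any intermediate algebra.

In $G_2$, the subalgebras $A_2$ and $A_1^{28}$ give $w=0$ and $w=\frac{28}{15}$ when moved as far as $\sigma$ allows. This leaves $A_1+A_1^3$, and (III) applied to $A_1^3$ shows that $\mathfrak h\supset A_1^3$.

In $F_4$, the subalgebra $B_4$ gives $w\le1$ and $A_1^{156}$ gives $\frac{156}{79}$. The others are $C_3+A_1$, $A_2+A_2^2$ and $G_2+A_1^8$. An involution fixes the level-one $G_2$, so the moved ideal is $C_3$, $A_2^2$ or $A_1^8$. We descend from each:

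- By (III), $A_1^8$ admits no further step.
- By (IV), $A_2^2$ descends only to $A_1^8$.
- In $C_3$, the subalgebra $C_2+A_1$ gives $w\le1$ and $A_1^{35}$ gives $\frac{70}{37}$. This leaves $A_2^2+u(1)$ and $A_1^8+A_1^3$. In the latter, $w=\frac85$ requires $\sigma$ to move only $A_1^8$.

So $\mathfrak h$ contains $A_1^8$, which is unique in $F_4$ up to conjugacy [17].

Conversely, the $\mathbf 7$ of $G_2$ contains spin one of $A_1^3$, both with dimension $\frac25$. The $\mathbf{26}$ of $F_4$ contains spin two of $A_1^8$, both with dimension $\frac35$. Collecting the cases:

**(V)** *For $\mathfrak g$ simple at level one, a proper saturated subalgebra gives a maverick coset exactly in the following cases.*

1. *$\mathfrak g=so(2n+1)$, $n\ge2$. The algebra $\mathfrak h$ contains the rotations of a three-dimensional subspace, and $H$ contains an element equal to $+1$ on a line of that subspace and to $-1$ on the orthogonal complement of the line.*
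2. *$\mathfrak g=sp(n)$, $n\ge3$, and $\mathfrak h$ contains $so(n)$, acting on $\mathbb C^{2n}$ as two vectors.*
3. *$\mathfrak g=F_4$ and $\mathfrak h\supset A_1^8$.*
4. *$\mathfrak g=G_2$ and $\mathfrak h\supset A_1^3$.*

The smallest examples in cases 2 and 4 appear in [9].

## Conclusions

The independence of the coset energy-momentum tensor from the topological sector has a converse. After saturation of the gauge algebra, every vacuum is an extremal vector, which can be viewed as a monopole of possibly fractional flux. In fermionic cosets the flux is always integral, and the vacua correspond one to one to the elements of $\Pi_1(\bar H)$.

For a general numerator, fractional flux is controlled by the operator $1-\Omega$, whose lowest eigenvalue is $1-2/k$. This explains why mavericks stop at level two, and it leads to the classifications (IV) and (V).

Two matters lie beyond these results. For non-simple numerators with a factor of level two, or a non-simply laced factor of level one, (I) and (2.7) determine the vacua of any given coset, but we have not listed all the solutions. We have also not addressed the decomposition of the other branching spaces into irreducible modules of the coset algebra.

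## References

1) P. Goddard, A. Kent and D. Olive, *Phys. Lett.* **B152** (1985) 88; *Commun. Math. Phys.* **103** (1986) 105.

2) K. Bardakci, E. Rabinovici and B. Säring, *Nucl. Phys.* **B299** (1988) 151; K. Gawędzki and A. Kupiainen, *Nucl. Phys.* **B320** (1989) 625.

3) E. F. Moreno, *Coset models in monopole backgrounds*, hep-th/9209071.

4) K. Hori, *Commun. Math. Phys.* **182** (1996) 1.

5) J. Fuchs, A. N. Schellekens and C. Schweigert, *Nucl. Phys.* **B461** (1996) 371.

6) G. Moore and N. Seiberg, *Phys. Lett.* **B220** (1989) 422; D. Gepner, *Phys. Lett.* **B222** (1989) 207; A. N. Schellekens and S. Yankielowicz, *Nucl. Phys.* **B334** (1990) 67.

7) D. C. Dunbar and K. G. Joshi, *Int. J. Mod. Phys.* **A8** (1993) 4103; *Mod. Phys. Lett.* **A8** (1993) 2803.

8) B. Pedrini, C. Schweigert and J. Walcher, *New maverick coset theories*, hep-th/9908185.

9) C. Córdova and D. García-Sepúlveda, *Non-invertible anyon condensation and level-rank dualities*, arXiv:2312.16317.

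10) J. Fröhlich, J. Fuchs, I. Runkel and C. Schweigert, *Algebras in tensor categories and coset conformal field theories*, hep-th/0309269.

11) G. W. Moore, E. Rabinovici and R. K. Singh, *A comment on topological degeneracy in gauged WZW models*, arXiv:2608.11308.

12) V. G. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press (1990), Chapters 10–12.

13) V. G. Kac and M. Wakimoto, *Adv. Math.* **70** (1988) 156.

14) J. Simons, *Ann. Math.* **76** (1962) 213.

15) D. Montgomery and H. Samelson, *Ann. Math.* **44** (1943) 454; A. Borel, *Bull. Amer. Math. Soc.* **55** (1949) 580.

16) A. N. Schellekens and N. P. Warner, *Phys. Rev.* **D34** (1986) 3092; F. A. Bais and P. Bouwknegt, *Nucl. Phys.* **B279** (1987) 561.

17) E. B. Dynkin, *Mat. Sbornik* **30** (1952) 349; *Trudy Moskov. Mat. Obshch.* **1** (1952) 39.
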